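\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\title{Injective tests for countable unions of Borel rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Ana}{\varSigma^1_1}
\newcommand{\Coa}{\varPi^1_1}
\newcommand{\Hyp}{\varDelta^1_1}
\newcommand{\bS}{\mathbf{\Sigma}^0}
\newcommand{\bP}{\mathbf{\Pi}^0}
\newcommand{\pr}{\mathrm{proj}}
\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\begin{document}
\maketitle

\noindent{\bf Abstract.} For all countable ordinals $\eta,\xi\geq 1$, we determine the pairs of disjoint analytic relations that are minimal, under one-to-one continuous maps, among those that cannot be separated by a countable union of $\bS_\eta\times\bS_\xi$ sets. They form a basis with $3$, $4$ or $6$ elements, depending on $\eta$ and $\xi$. We obtain the corresponding classification in every finite dimension.

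\medskip
\noindent{\it 2020 Mathematics Subject Classification.} Primary: 03E15, Secondary: 54H05.

\noindent{\it Keywords and phrases.} Antichain basis, Borel class, Borel rectangle, injective homomorphism.

\section{Introduction}

We follow [K] for classical descriptive set theory. A set $S$ {\bf separates} $A$ from $B$ if $A\subseteq S$ and $S\cap B=\emptyset$. In [L1], Lecomte turned the $\mathbb{G}_0$-dichotomy of [K-S-T] into a test for separation by a countable union of Borel rectangles. We study the versions of this test in which the Borel ranks of the sides are prescribed, and ask what happens when the maps must be one-to-one. Our arguments work in any finite dimension.

\medskip
\noindent{\bf Notation.} Fix an integer $d\geq 1$ and countable ordinals $\xi_0,\dots,\xi_{d-1}\geq 1$. A {\bf pair} is a tuple $P=((X_i)_{i<d},A_0,A_1)$, where the $X_i$ are Polish spaces and $A_0,A_1$ are disjoint analytic subsets of $\prod_iX_i$. A {\bf box} is a set $\prod_iC_i$ with $C_i\in\bS_{\xi_i}(X_i)$. We call $P$, or $(A_0,A_1)$, an {\bf obstruction} if no countable union of boxes separates $A_0$ from $A_1$.

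We write $P\leq P'$ if there are continuous maps $f_i:X_i\to X'_i$ such that $\prod_if_i$ sends $A_0$ into $A'_0$ and $A_1$ into $A'_1$. We write $P\sqsubseteq P'$ if the $f_i$ can be chosen one-to-one. Any pair above an obstruction is an obstruction. A {\bf basis} is a family of obstructions having a member $\sqsubseteq$-below each obstruction.

\medskip
Our starting point is the following result. Part (a) is from [L-Z], and part (b) is Theorem 1.5 of [L4].

\begin{thm}\label{old}
Let $d=2$. There is a $\leq$-least obstruction in each of the following cases:

(a) (Lecomte, Zelen\'y) $\xi_0=\xi_1\leq 2$,

(b) (Lecomte) $\xi_0=1$, with $\xi_1$ arbitrary.
\end{thm}

Lecomte and Zelen\'y conjectured that (a) holds at all levels. For the related problem of countable $\bS_\xi$ colorings, Greenberg, Lecomte, Turetsky and Zelen\'y [G-L-T-Z] recently proved a weak dichotomy at all levels, with homomorphisms that need not be continuous. Separation by a single rectangle, which we do not consider, is studied in [Za] and [L4].

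In dimension one, the separation theorem of Louveau and Saint Raymond [Lo-SR] holds with one-to-one maps. In the plane, injectivity is more delicate. It fails for the $\mathbb{G}_0$-dichotomy [L1], and the injective tests of Lecomte and Zamora [L-Za] for small potential classes use hypotheses such as acyclicity. Theorem \ref{old} also fails for $\sqsubseteq$, because an obstruction can lie on a vertical line or on a horizontal line. Our main result says that finitely many tests always suffice, and gives their exact number. There is no restriction on the ranks or on the analytic sets.

\begin{thm}\label{main}
Let $n_1,n_2,n_3$ be the numbers of indices $i<d$ with $\xi_i=1$, $\xi_i=2$, $\xi_i\geq 3$ respectively. There is a family $\mathcal B$ of
$$(2^{n_1}-1)+3^{n_1}(2^{n_2}-1)+5^{n_1}3^{n_2}(2^{n_3}-1)$$
pairs, with zero-dimensional spaces and Borel sets, such that for any pair $P=((X_i)_{i<d},A_0,A_1)$ exactly one of the following holds:

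(a) some $(\bS_{\xi_0}\times\dots\times\bS_{\xi_{d-1}})_\sigma$ set separates $A_0$ from $A_1$,

(b) $\PP\sqsubseteq P$ for some $\PP\in\mathcal B$.

\noindent Moreover, no obstruction is $\sqsubseteq$-below two members of $\mathcal B$. Thus no basis is smaller than $\mathcal B$, and $\mathcal B$ lists the $\sqsubseteq$-minimal obstructions up to equivalence.
\end{thm}

For countable unions of $\bS_\eta\times\bS_\xi$ sets, the size of $\mathcal B$ is as follows. The first row is the setting of Theorem \ref{old}.(b).
$$\begin{array}{c|ccc}
 &\xi=1&\xi=2&\xi\geq 3\\ \hline
\eta=1&3&4&6\\
\eta=2&4&3&4\\
\eta\geq 3&6&4&3
\end{array}$$
For example, let $\eta=1$ and $\xi\geq 3$. Two of the six tests lie on a line. In the other four, the second projection is one-to-one on $A_0\cup A_1$. The first projection is either constant or one-to-one on $A_0$, and, independently, it either has countable range or is one-to-one on $A_1$.

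The classification shows exactly when it is enough to look at lines and partial injections.

\begin{cor}\label{lines}
Let $d=2$. The following are equivalent:

(a) for every obstruction $(A_0,A_1)$ there is a set $L$, which is a vertical line, a horizontal line or the Borel graph of a partial injection, such that $(A_0\cap L,A_1\cap L)$ is an obstruction,

(b) $\min(\xi_0,3)=\min(\xi_1,3)$.
\end{cor}

Without injectivity one test suffices, so Theorem \ref{old} extends to all ranks. In [L4] the second space of the test is compact. This cannot be kept when $\xi_0\geq 2$.

\begin{cor}\label{least}
There is a $\leq$-least obstruction. If $\xi_j\geq 2$ and $i\neq j$, then the $i$-th space of a $\leq$-least obstruction is never $\sigma$-compact.
\end{cor}

Several tools come from earlier work. The use of $\Ana$ sets linked by closures in Louveau's topologies [Lo] follows [L3] and [L4]. In place of the representation theorem of Debs and Saint Raymond [D-SR], we use an explicit tree, and property $(*)$ below is their property of distinction. The returns in this tree are modelled on Ash's systems [A]. Lemma \ref{generic} is a retagging argument in the style of Steel [S]; compare the untagging lemma of [G-L-T-Z].

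Injectivity comes from two further steps. The spaces for all the coordinates embed, by continuous injections, in the set of paths through one finitely branching tree (Lemma \ref{unique}). A finite approximation to the maps can always be moved off one of sufficiently many disjoint balls (Lemma \ref{avoid}).

Section 2 presents the tree and the effective tools. Section 3 defines the tests and proves Theorem \ref{main}. Section 4 proves the corollaries.

\section{Preliminaries}

\subsection{A tree representing Borel sets}

For $i<d$, choose finite sets $G_{i,0}\subseteq G_{i,1}\subseteq\cdots$ with union $\{\gamma\mid\gamma<\xi_i\}$. We define a finitely branching tree $\U\subseteq\omega^{<\omega}$, level by level. The immediate predecessor of a node $u\neq\emptyset$ is denoted by $u^-$.

Each node $u$ has a {\bf color} $\eps(u)\in 2$, and the root $\emptyset$ has color $0$. Each $u\neq\emptyset$ has a {\bf base} $u^*\subsetneq u$, and receives arrows from some of its proper initial segments. An arrow has a sort $i<d$, in which case it is called an $i$-arrow. It also has a weight, which is either an ordinal below $\xi_i$ or the symbol $\infty$, placed above all ordinals. We write $s\leq^i_\rho t$ if there is a path, possibly empty, from $s$ to $t$ made of $i$-arrows of weight at least $\rho$.

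A node $t$ of length $n$ has the following pairwise distinct children $u$.
\begin{itemize}
\item One {\bf repetition}, with $u^*=t$.
\item If $\eps(t)=0$, one {\bf jump} for each $(\gamma_i)_{i<d}\in\prod_iG_{i,n}$. It has base $t$ and color $1$, and for each $i$ there is an $i$-arrow $t\to u$ of weight $\gamma_i$.
\item One {\bf $i$-return of weight $\gamma$} with base $s$, whenever $i<d$, $\gamma\in G_{i,n}$, $\gamma+1<\xi_i$ and $s\leq^i_{\gamma+1}t$. There is an $i$-arrow $t\to u$ of weight $\gamma$.
\end{itemize}
In addition, if $u$ is not a jump, then $\eps(u):=\eps(u^*)$, and there is an arrow $u^*\to u$ of weight $\infty$ of each sort.

The relation $\leq^i_\infty$ does not depend on $i$, and we denote it by $\leq_\infty$. The {\bf origin} of $u$ is $o(u):=u$ if $u$ is the root or a jump, and $o(u):=o(u^*)$ otherwise. Thus $o(u)\leq_\infty u$, and these two nodes have the same color.

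The {\bf $i$-parent} $p_i(u)$ of $u\neq\emptyset$ is $u^-$ if $u$ is an $i$-return, and $u^*$ otherwise. An induction on the length shows that $\leq^i_0$ is the ancestor relation associated with $p_i$. Note that $u^*\leq^i_0u$ for all $u\neq\emptyset$.

\begin{defin}
An {\bf $i$-branch} is a sequence $(u_n)_{n\in\omega}$ with $u_0=\emptyset$ and $p_i(u_{n+1})=u_n$. A {\bf run} is a sequence $(u_n)_{n\in\omega}$ with $u_0=\emptyset$ and $u_{n+1}^*=u_n$. We denote by $Z_i$ the set of $i$-branches and by $R$ the set of runs.
\end{defin}

These sets are closed in $\U^\omega$, where $\U$ is discrete. A run $r$ is a subsequence of a unique $i$-branch $z_i(r)$, and $z_i:R\to Z_i$ is continuous. A run contains at most one jump. For $\eps\in 2$, let $R_\eps$ be the set of runs with exactly $\eps$ jumps. Then $R_0$ is closed and $R_1$ is open in $R$. A run in $R_\eps$ is eventually $\leq_\infty$-increasing and of color $\eps$.

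\begin{lem}\label{unique}
An $i$-branch is determined by the union of its nodes, and so is a run. In particular, $z_i$ is one-to-one.
\end{lem}

\begin{proof}
For an ordinal $\rho$, let $\preceq_\rho$ be the reflexive and transitive relation generated by the steps $(u^*,u)$, for all $u\neq\emptyset$, and the steps $(u^-,u)$, for returns $u$ of any sort and of weight at least $\rho$. Then $\preceq_0$ is inclusion, and $\preceq_\rho$ contains each $\leq^j_\rho$. We first check that
$$(s\subseteq t\ \wedge\ t\preceq_\rho u\ \wedge\ s\preceq_{\rho+1}u)\ \Rightarrow\ s\preceq_{\rho+1}t.\eqno(*)$$
We use induction on $|u|$, and may assume that $t\neq u$. If $u$ is a return of weight at least $\rho$, then $u^*\preceq_{\rho+1}u^-$, so the hypotheses hold with $u^-$ in place of $u$. Otherwise they hold with $u^*$ in place of $u$. This proves $(*)$.

Suppose that $C\neq C'$ are two $i$-branches, or two runs, with the same union. We view them as sets of nodes. Each is closed under $u\mapsto u^*$, and in each the predecessor of a node $u$ is $u^*$ or $u^-$. Their intersection is finite, and $C\cup C'$ is linearly ordered by inclusion. So above $C\cap C'$, the set $C\cup C'$ splits into consecutive nonempty finite blocks $K_0,K_1,\dots$, which lie alternately in $C$ and in $C'$. Let $a_n$ and $b_n$ be the first and last nodes of $K_n$. The predecessor of $a_{n+2}$ in its own sequence is $b_n$, and $b_{n+1}$ lies strictly between them. Hence $a_{n+2}^*=b_n$.

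There are finitely many chains of steps from $b_n$ to $a_{n+1}$, and none consists only of steps $(u^*,u)$. So there is a largest ordinal $\rho_n$ with $b_n\preceq_{\rho_n}a_{n+1}$.

We claim that no $u\in K_{n+1}$ satisfies $b_n\preceq_{\rho_n+1}u$. Let $u$ be a shortest counterexample. Then $u\neq a_{n+1}$, so the predecessor $v$ of $u$ in its sequence is in $K_{n+1}$. If $v=u^*$, then $v$ is a shorter counterexample, by $(*)$. If $v=u^-$, then both $u^-$ and $u^*$ belong to the sequence of $u$. The penultimate node of a chain witnessing $b_n\preceq_{\rho_n+1}u$ is one of these two nodes and extends $b_n$. It is therefore in $K_{n+1}$, and is again a shorter counterexample. This proves the claim.

If $\rho_{n+1}\geq\rho_n$, then $b_{n+1}\preceq_{\rho_n}a_{n+2}$ and $b_n=a_{n+2}^*\preceq_{\rho_n+1}a_{n+2}$. By $(*)$ we get $b_n\preceq_{\rho_n+1}b_{n+1}$, contrary to the claim. Thus $(\rho_n)$ is a strictly decreasing sequence of ordinals, which is impossible.
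\end{proof}

Call $D\subseteq\U$ {\bf dense open} if it is $\leq_\infty$-upward closed and every node is $\leq_\infty$-below a member of $D$. A statement holds for all {\bf sufficiently generic} runs if there are countably many dense open sets such that it holds for every run that is eventually in each of them. Given countably many dense open sets and a node $s$, there is such a run passing through $s$, with no jump after $s$.

By convention, $\bP_0(Z_i)$ is the family of sets $[s]:=\{z\in Z_i\mid s\mbox{ occurs in }z\}$. It is a basis for the topology of $Z_i$.

\begin{lem}\label{generic}
Let $\rho<\xi_i$ and $C\in\bP_\rho(Z_i)$. There is a $\leq^i_\rho$-upward closed set $D\subseteq\U$ such that, for all sufficiently generic runs $r$, we have $z_i(r)\in C$ if and only if $r$ is eventually in $D$.
\end{lem}

\begin{proof}
We use induction on $\rho$. If $\rho=0$ and $C=[s]$, take $D:=\{t\mid s\leq^i_0t\}$. If $\rho\geq 1$, write $Z_i\setminus C$ as a countable union of sets $C_k\in\bP_{\rho_k}$ with $\rho_k<\rho$. Let $D_k$ correspond to $C_k$, and put
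$$D:=\{s\in\U\mid\mbox{there is no }t\in\textstyle\bigcup_kD_k\mbox{ with }s\leq^i_\rho t\}.$$
This set is $\leq^i_\rho$-upward closed and disjoint from each $D_k$.

Let $s\notin D$, and choose $k$ and $t\in D_k$ with $s\leq^i_\rho t$. After extending $t$ by repetitions, we have $\rho_k\in G_{i,|t|}$. Since $\rho_k+1\leq\rho<\xi_i$, some child $u$ of $t$ is an $i$-return of weight $\rho_k$ with base $s$. Then $s\leq_\infty u$, and $u\in D_k$ since $t\leq^i_{\rho_k}u$.

Thus $D\cup\bigcup_kD_k$ is dense open. A sufficiently generic run is therefore eventually in $D$ or eventually in some $D_k$, and not both. The induction hypothesis gives the result.
\end{proof}

\begin{lem}\label{nonsep}
No countable union of boxes in $\prod_iZ_i$ separates $\{(z_i(r))_{i<d}\mid r\in R_0\}$ from $\{(z_i(r))_{i<d}\mid r\in R_1\}$.
\end{lem}

\begin{proof}
Consider countably many boxes covering the first set. After splitting them, we may assume that their $i$-th sides are in $\bigcup_{\gamma<\xi_i}\bP_\gamma$. Apply Lemma \ref{generic} to all these sides, and take a sufficiently generic $r\in R_0$. The point $(z_i(r))_i$ lies in one of the boxes, say $\prod_iC_i$ with $C_i\in\bP_{\gamma_i}$ and $\gamma_i<\xi_i$. Let $D_i$ correspond to $C_i$.

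A long enough node $t$ of $r$ satisfies $t\in D_i$ and $\gamma_i\in G_{i,|t|}$ for all $i$. The jump $u$ from $t$ with weights $(\gamma_i)_i$ is then in every $D_i$. A sufficiently generic run $r'$ through $u$ belongs to $R_1$ and stays in every $D_i$ from $u$ on. Hence $(z_i(r'))_i\in\prod_iC_i$.
\end{proof}

\subsection{Topologies}

We use effective descriptive set theory as in [Mo]. All lightface notions are relative to an oracle for which the spaces $X_i$ are recursively presented and the $\xi_i$ are recursive. We put $X:=\prod_iX_i$, and write $\pr_i$ for the projection onto $X_i$. We need the following standard facts.

\medskip
\noindent(E1) The Gandy--Harrington topology GH on $X$ is generated by the $\Ana$ sets. There is a GH-dense $\Ana$ set $\Omega\subseteq X$ on which GH is Polish and in which every $\Ana$ subset is clopen (see [L2]). We fix a complete metric for this topology on $\Omega$.

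\medskip
\noindent(E2) The set of $\Hyp$ points of $X_i$ is countable and $\Coa$. Every point of a finite $\Ana$ set is $\Hyp$.

\medskip
\noindent(E3) Let $T_1$ be the given topology of $X_i$. For recursive $\rho\geq 2$, let $T_\rho$ be generated by the sets in $\Ana\cap\bP_{<\rho}$. These topologies are second countable and increase with $\rho$, and $T_\rho\subseteq\bS_\rho$. If $S$ is $\Ana$, then $\overline S^{T_\rho}$ is $\Ana$ and $\bP_\rho$, hence $T_{\rho+1}$-open ([Lo], Lemma 1.7).

\medskip
\noindent(E4) Let $\rho\geq 1$ be recursive. If a $\bP_\rho$ set separates two $\Ana$ sets, then so does a set in $\Hyp\cap\bP_\rho$. In the usual coding of $\Hyp$ sets by integers, the codes of the $\bP_{<\rho}$ sets form a $\Coa$ set for $\rho\geq 2$ (see [Lo]).

\medskip
Let $T$ be the product of the topologies $T_{\xi_i}$. It is second countable and coarser than GH. The next lemma is used in [L-Z] and [L4] in dimension two.

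\begin{lem}\label{kernel}
If $(A_0,A_1)$ is an obstruction made of $\Ana$ sets, then $N_0:=A_0\cap\overline{A_1}^T\cap\Omega$ is a nonempty $\Ana$ set.
\end{lem}

\begin{proof}
A point is outside $\overline{A_1}^T$ exactly when it lies in a product $\prod_iU_i$ disjoint from $A_1$, where $U_i$ is basic open if $\xi_i=1$ and $U_i\in\Ana\cap\bP_{<\xi_i}$ otherwise. In the second case $U_i$ is disjoint from the $\Ana$ set
$$\pr_i[\{x\in A_1\mid\forall j\neq i\ \ x_j\in U_j\}].$$
By (E4) we can enlarge these sides, one at a time, to sets in $\Hyp\cap\bP_{<\xi_i}$, keeping the product disjoint from $A_1$. Quantifying over codes shows that $X\setminus\overline{A_1}^T$ is $\Coa$. This set is a countable union of boxes, so it does not contain $A_0$. We conclude with (E1).
\end{proof}

\subsection{An effective normal form}

\begin{defin}
For $I\subseteq d$, put $I_0:=\{i\in I\mid\xi_i\geq 2\}$ and $I_1:=\{i\in I\mid\xi_i\geq 3\}$. A {\bf type} is a triple $\tau=(I,F_0,F_1)$ with $\emptyset\neq I\subseteq d$ and $I_\eps\subseteq F_\eps\subseteq I$ for $\eps\in 2$. It is {\bf reduced} if $F_\eps=\emptyset$ whenever $I_\eps=\emptyset$.
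\end{defin}

The set $I$ will consist of the coordinates that are not constant on $A_0\cup A_1$, and $F_\eps$ of those that take uncountably many values on $A_\eps$.

\begin{lem}\label{normal}
Let $(A_0,A_1)$ be an obstruction. We can shrink $A_0$ and $A_1$, and choose an oracle and a reduced type $(I,F_0,F_1)$, so that $(A_0,A_1)$ is an obstruction made of $\Ana$ sets and

(a) if $i\notin I$, then $\pr_i[A_0\cup A_1]$ is a singleton,

(b) $\pr_i[A_\eps]$ has no $\Hyp$ point if $i\in F_\eps$, and has only $\Hyp$ points otherwise,

(c) if $i\notin F_0$, then $\pr_i[A_0]$ is a singleton,

(d) if $i\in I\setminus(F_0\cap F_1)$, then $\pr_i[A_0]\cap\pr_i[A_1]=\emptyset$.
\end{lem}

\begin{proof}
Countable unions of boxes are closed under countable unions and finite intersections. So if we split $A_0$ into countably many analytic pieces, or $A_1$ into finitely many, some piece still forms an obstruction with the other set.

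Put $F_\eps:=\{i\mid\pr_i[A_\eps]\mbox{ is uncountable}\}$. Among the obstructions obtained by shrinking the two sets, choose one with $|F_0|+|F_1|$ minimal. Passing to a smaller obstruction no longer changes $F_0$ or $F_1$. Shrink $A_0$ so that $\pr_i[A_0]$ is a singleton $\{c_i\}$ for each $i\notin F_0$. Shrink $A_1$ so that, for each such $i$, the set $\pr_i[A_1]$ either equals $\{c_i\}$ or omits $c_i$. Let $d\setminus I$ be the set of $i\notin F_0$ for which it equals $\{c_i\}$. Then $F_0,F_1\subseteq I$, and $I\neq\emptyset$ because $A_0$ and $A_1$ are nonempty and disjoint.

Choose the oracle so that both sets are $\Ana$ and all points of their countable projections are $\Hyp$. For each $\eps$ and $i\in F_\eps$, remove from $A_\eps$ the points whose $i$-th coordinate is $\Hyp$. By minimality, the removed part does not form an obstruction with the other set, so the remaining part does. The new sets are $\Ana$ by (E2), and (a)--(d) hold.

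Let $i\in I$. If $i\notin F_0$, then the closed set $\{c_i\}$ separates the $i$-th projections, so $\xi_i=1$. If $i\notin F_1$, then the $G_\delta$ set $X_i\setminus\pr_i[A_1]$ separates them, so $\xi_i\leq 2$. Thus $(I,F_0,F_1)$ is a type. It remains to see that it is reduced. Let $N_0$ be as in Lemma \ref{kernel}.

Suppose that $I_0=\emptyset$, and pick $x\in N_0$. A box containing $x$ has open sides at the coordinates in $I$, so it meets $A_1$, by (a). Thus $(\{x\},A_1)$ is an obstruction, and $F_0=\emptyset$ by minimality.

Suppose that $I_1=\emptyset$, and let $B$ be a countable $T$-dense subset of $A_1$. We show that $(A_0,B)$ is an obstruction, which gives $F_1=\emptyset$. Consider countably many boxes covering $A_0$. After splitting them, and shrinking them with the help of (a), we may assume that their $i$-th sides are closed whenever $\xi_i\geq 2$. By the Baire category theorem in $(\Omega,\mathrm{GH})$, one of them, say $\prod_iC_i$, is GH-dense in a nonempty $\Ana$ set $W\subseteq N_0$. Put $U_i:=C_i$ if $\xi_i=1$, and $U_i:=\overline{\pr_i[W]}\subseteq C_i$ otherwise. Then $\prod_iU_i$ is $T$-open and meets $W$. It therefore meets $A_1$, and hence $B$. So $\prod_iC_i$ meets $B$.
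\end{proof}

\section{Countable unions of $\bS_{\xi_0}\times\dots\times\bS_{\xi_{d-1}}$ sets}

\noindent{\bf (A) The tests}

\medskip
Fix a type $\tau=(I,F_0,F_1)$. A node $u$ is {\bf $i$-free} if $i\in F_{\eps(u)}$. It is {\bf $i$-visible} if it is $i$-free, or if $i\in I$ and $u$ is a jump. Let
$$\pi_i:Z_i\to(\U\cup\{\bullet\})^\omega$$
be the continuous map that replaces each node that is not $i$-visible with a new symbol $\bullet$. We define $\PP_\tau:=((\mathbb X_i)_{i<d},\mathbb A_0,\mathbb A_1)$ by
$$\mathbb X_i:=\pi_i[Z_i],\qquad\mathbb A_\eps:=\{(\pi_i(z_i(r)))_{i<d}\mid r\in R_\eps\}.$$
If $i\notin I$, then $\mathbb X_i$ is a singleton. An $i$-branch is {\bf stationary} if it has only finitely many $i$-visible nodes. We drop the prefix $i$ when it is clear.

\begin{lem}\label{fibers}
Let $i\in I$.

(a) If $u$ is invisible, then $o(u)$ is the last visible $i$-ancestor of $u$, or the root if there is none.

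(b) The nodes of a stationary branch $z$ eventually have a common origin $o(z)$. Two branches have the same image under $\pi_i$ exactly when they are equal, or are both stationary with the same origin.

(c) A branch that is not stationary has infinitely many free nodes.

(d) The set $\mathbb X_i$ is closed, and hence is a zero-dimensional Polish space.
\end{lem}

\begin{proof}
(a) Let $u\neq\emptyset$ be invisible. We check that $o(p_i(u))=o(u)$. As $u$ is not a jump, $o(u^*)=o(u)$. So we may assume that $u$ is an $i$-return. Then $\xi_i\geq 2$, so $i\in F_0$. Since $u$ is not free, $\eps(u)=1$ and $i\notin F_1$, so $\xi_i=2$. Thus all $i$-returns have weight $0$, and a path witnessing $u^*\leq^i_1u^-$ uses only jumps and arrows of weight $\infty$. It starts at a node of color $1$, so it uses no jump. Hence $o(u^-)=o(u^*)$, as required.

Every node other than $o(u)$ with origin $o(u)$ is invisible. So, iterating $p_i$ from $u$, we meet only invisible nodes until we reach $o(u)$. That node is either a jump, which is visible, or the root, which in this case is invisible.

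(b) A visible node determines all its $i$-ancestors. So $\pi_i(z)$ determines $z$ if $z$ is not stationary. If $z$ is stationary, then (a) shows that $o(z)$ exists and that $\pi_i(z)$ and $o(z)$ determine each other.

(c) Otherwise the branch has infinitely many jumps. If $i\in F_0$, their $i$-parents are free. If $i\notin F_0$, then $\xi_i=1$ and there are no $i$-returns, so the branch is a run and has at most one jump. Both cases are contradictory.

(d) Let $y\in\overline{\mathbb X_i}$. If infinitely many entries of $y$ are nodes, then their $i$-ancestors form a branch with image $y$. Otherwise $y(n)=\bullet$ for all $n\geq m$, for some $m$. Take a branch whose image agrees with $y$ on $\{0,\dots,m\}$, cut it after position $m$, and continue by repetitions. The new branch has image $y$.
\end{proof}

\begin{lem}\label{tests}
The tuple $\PP_\tau$ is an obstruction, the sets $\mathbb A_0,\mathbb A_1$ are Borel, and

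(a) $\pr_i$ is one-to-one on $\mathbb A_\eps$ if $i\in F_\eps$, and has countable range on $\mathbb A_\eps$ otherwise,

(b) $\pr_i[\mathbb A_0]\cap\pr_i[\mathbb A_1]=\emptyset$ if $i\in I$.
\end{lem}

\begin{proof}
Let $i\in I$ and $r\in R_\eps$. If $i\in F_\eps$, then $z_i(r)$ is not stationary, so $\pi_i(z_i(r))$ determines $r$ among all runs, by Lemmas \ref{fibers}.(b) and \ref{unique}. If $i\notin F_\eps$, then $z_i(r)$ is stationary by Lemma \ref{fibers}.(a). Its origin is the root if $\eps=0$, and the jump of $r$ if $\eps=1$. This proves (a) and (b).

As $I\neq\emptyset$, the sets $\mathbb A_0$ and $\mathbb A_1$ are disjoint. Each $\mathbb A_\eps$ is countable or a one-to-one continuous image of $R_\eps$, so it is Borel. Finally, a countable union of boxes separating them would pull back under $\prod_i\pi_i$ to contradict Lemma \ref{nonsep}.
\end{proof}

The next lemma recovers a reduced type from any obstruction below its test.

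\begin{lem}\label{invariant}
Suppose that $\tau$ is reduced and that $((X_i)_{i<d},A_0,A_1)\sqsubseteq\PP_\tau$ is an obstruction. Then
$$I=\{i\mid\pr_i[A_0]\cap\pr_i[A_1]=\emptyset\},\qquad F_\eps=\{i\mid\pr_i[A_\eps]\mbox{ is uncountable}\}.$$
\end{lem}

\begin{proof}
Properties (a) and (b) of Lemma \ref{tests} pass to $(A_0,A_1)$. Both sets are nonempty, and $X_i$ is a singleton for $i\notin I$. This gives the first equality.

For the second, it suffices to show that $A_\eps$ is uncountable if $F_\eps\neq\emptyset$. As $\tau$ is reduced, we can then pick $j\in I_\eps$. If $A_\eps$ were countable, the $j$-th projections would be separated by a countable set when $\eps=0$, and by a co-countable set when $\eps=1$. This set is in $\bS_{\eps+2}\subseteq\bS_{\xi_j}$, so one box would separate $A_0$ from $A_1$.
\end{proof}

\noindent{\bf (B) Finite approximations}

\medskip
In this part, $(A_0,A_1)$ is an obstruction made of $\Ana$ sets, $N_0$ is as in Lemma \ref{kernel}, and $N_1:=A_1\cap\Omega$.

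\begin{defin}
A {\bf configuration} on $u\in\U$ assigns to each $s\subseteq u$ a nonempty $\Ana$ set $W_s\subseteq N_{\eps(s)}$ and open sets $O_{s,i}\subseteq X_i$ containing $\pr_i[W_s]$. For each $i$-arrow $s\to t$ with $t\subseteq u$, of weight $\gamma$, we require
$$\begin{array}{ll}
(1)&O_{t,i}\subseteq O_{s,i},\\[2pt]
(2)&W_t\subseteq W_s\ \mbox{ if }\gamma=\infty,\\[2pt]
(3)&\pr_i[W_t]\subseteq\overline{\pr_i[W_s]}^{T_\gamma}\ \mbox{ if }1\leq\gamma<\infty.
\end{array}$$
A {\bf refinement} is a configuration on $u$ obtained by shrinking these sets.
\end{defin}

By (2), (3) and (E3), we have $\pr_i[W_t]\subseteq\overline{\pr_i[W_s]}^{T_\rho}$ whenever $s\leq^i_\rho t\subseteq u$ and $1\leq\rho<\xi_i$. We call $W_u$ and the $O_{u,i}$ the {\bf top sets}. They can be shrunk around any point of $W_u$ without changing the other sets.

\begin{lem}\label{extend}
A configuration on $t$ extends to a configuration on any child $u$ of $t$. If $u$ is a jump and $E_i\subseteq X_i\setminus\pr_i[A_0]$ is finite for each $i$, we can ensure that $\pr_i[W_u]\cap E_i=\emptyset$ for each $i$.
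\end{lem}

\begin{proof}
Put $O_{u,i}:=O_{p_i(u),i}$ for each $i$, which gives (1). If $u$ is a repetition, put $W_u:=W_t$. For the other cases, let
$$V_{i,0}:=O_{t,i},\qquad V_{i,\gamma}:=O_{t,i}\cap\overline{\pr_i[W_t]}^{T_\gamma}\quad(1\leq\gamma<\xi_i).$$
The set $V_{i,\gamma}$ contains $\pr_i[W_t]$, and is $T_{\gamma+1}$-open by (E3).

Suppose that $u$ is an $i$-return of weight $\gamma$ with base $s$. As $s\leq^i_{\gamma+1}t$, the set $\pr_i[W_t]$ lies in the $T_{\gamma+1}$-closure of $\pr_i[W_s]$. So $V_{i,\gamma}$ meets $\pr_i[W_s]$. Let $W_u$ be a nonempty $\Ana$ subset of the GH-open set $W_s\cap\pr_i^{-1}(V_{i,\gamma})$.

Suppose that $u$ is a jump with weights $(\gamma_i)_i$. The $T$-open set $V:=\prod_i(V_{i,\gamma_i}\setminus E_i)$ contains $W_t\subseteq\overline{A_1}^T$. So $V\cap A_1$ is nonempty and GH-open, and hence meets $\Omega$. Let $W_u$ be a nonempty $\Ana$ subset of $V\cap N_1$.
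\end{proof}

Shrinking a set below the top may destroy (3). The following lemma provides enough freedom for injectivity.

\begin{lem}\label{avoid}
For each $u\in\U$ there is an integer $M$ with the following property. Given a configuration on $u$, an index $i<d$, and pairwise disjoint closed $\Hyp$ sets $H_1,\dots,H_M\subseteq X_i$, there are $l$ and a refinement in which $O_{\emptyset,i}\cap H_l=\emptyset$.
\end{lem}

\begin{proof}
Put $m_0:=1$, $m_{n+1}:=1+(d+1)m_n$ and $M:=1+\sum_{n\leq|u|}m_n$. For each $l$ we define $W^l_t$, for $t\subseteq u$, by induction on $|t|$. It is the set of $x\in W_t$ such that

(i) $x_i\notin H_l$,

(ii) $x\in W^l_{t^*}$, if $t$ is neither the root nor a jump,

(iii) $x_j\in\overline{\pr_j[W^l_{t^-}]}^{T_\gamma}$, for each $j<d$ and each $j$-arrow $t^-\to t$ of weight $1\leq\gamma<\infty$.

\noindent These sets are $\Ana$, by (E3).

\medskip
\noindent{\bf Claim.} {\it Each $x\in W_t$ lies outside $W^l_t$ for at most $m_{|t|}$ values of $l$.}

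\medskip
Condition (i) fails for at most one $l$, which settles the case of the root. Let $|t|=n+1$. By (2) and the induction hypothesis, (ii) fails for at most $m_n$ values of $l$. Now consider one of the at most $d$ arrows in (iii), and any set $L$ of $m_n+1$ indices. By the induction hypothesis, $W_{t^-}=\bigcup_{l\in L}W^l_{t^-}$. Closure commutes with finite unions, so (3) shows that the condition for this arrow holds for some $l\in L$. It therefore fails for at most $m_n$ values of $l$. Adding these bounds proves the claim.

\medskip
Pick one point in each $W_t$. By the claim and the choice of $M$, there is $l$ such that all the sets $W^l_t$ are nonempty. Replace $W_t$ with $W^l_t$ and $O_{t,i}$ with $O_{t,i}\setminus H_l$, for every $t\subseteq u$. By (i)--(iii), this is a refinement.
\end{proof}

\noindent{\bf (C) The dichotomy}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal B$ consist of the $\PP_\tau$ with $\tau$ reduced. We count these types.
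\begin{itemize}
\item If $I_0=\emptyset$, then $F_0=F_1=\emptyset$, and there are $2^{n_1}-1$ choices for $I$.
\item If $I_0\neq\emptyset=I_1$, then $F_1=\emptyset$. A coordinate of rank $1$ is outside $I$, in $I\setminus F_0$, or in $F_0$. This gives $3^{n_1}(2^{n_2}-1)$ types.
\item If $I_1\neq\emptyset$, then a coordinate of rank $1$ has five possible positions with respect to $I,F_0,F_1$, and a coordinate of rank $2$ has three. This gives $5^{n_1}3^{n_2}(2^{n_3}-1)$ types.
\end{itemize}
By Lemma \ref{tests}, (a) and (b) cannot both hold. By Lemma \ref{invariant}, no obstruction is below the tests of two different reduced types. The last sentence of the theorem follows from this and the dichotomy.

So let $P$ be an obstruction. We may assume that it is as in Lemma \ref{normal}, with reduced type $\tau=(I,F_0,F_1)$, and we show that $\PP_\tau\sqsubseteq P$. For every $u\in\U$ we construct a configuration $\mathcal C^u=(W^u_s,(O^u_{s,i})_{i<d})_{s\subseteq u}$ on $u$, with the following properties.

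\medskip
\noindent(C1) If $u\neq\emptyset$, then the restriction of $\mathcal C^u$ to the initial segments of $u^-$ refines $\mathcal C^{u^-}$.

\smallskip
\noindent(C2) The GH-diameter of $W^u_u$ and the diameters of the $O^u_{u,i}$ are at most $2^{-|u|}$.

\smallskip
\noindent(C3) Let $i\in I$. If $u$ is the root or a jump, and is not $i$-free, then $\pr_i[W^u_u]$ is a singleton $\{q_{u,i}\}$. For fixed $i$, these points are pairwise distinct.

\smallskip
\noindent(C4) If $u$ is $i$-free, $v\neq u$ and $|v|=|u|$, then $\overline{O^u_{u,i}}\cap\overline{O^v_{\emptyset,i}}=\emptyset$.

\medskip
We first derive the theorem from these properties. By (1) and (C1),
$$O^u_{u,i}\subseteq O^u_{s,i}\subseteq O^v_{s,i}\quad\mbox{if }s\leq^i_0u\mbox{ and }s\subseteq v\subseteq u.\eqno(\dagger)$$
Taking $v=s$, we see that the sets $O^u_{u,i}$ decrease along each $z\in Z_i$. By (C2), their closures have exactly one common point, which we call $g_i(z)$. In the same way, (2) and (C1) give $W^u_u\subseteq W^s_s$ if $s\leq_\infty u$.

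\medskip
\noindent{\bf Claim.} {\it There is a one-to-one continuous map $f_i:\mathbb X_i\to X_i$ with $g_i=f_i\circ\pi_i$.}

\medskip
If $i\notin I$, then $g_i$ is constant by Lemma \ref{normal}.(a), and $\mathbb X_i$ is a singleton. So let $i\in I$. If $u$ is not $i$-free, then $\pr_i[W^u_u]=\{q_{o(u),i}\}$, so $q_{o(u),i}\in O^u_{u,i}$. Hence $g_i(z)=q_{o(z),i}$ for every stationary $z$. By (C3), two stationary branches have the same image under $g_i$ exactly when they have the same origin.

Now suppose that $z$ is not stationary, and let $z'\neq z$ be any $i$-branch. By Lemmas \ref{unique} and \ref{fibers}.(c), some $i$-free node $u$ of $z$ is not an initial segment of the union of $z'$. Let $v$ be the initial segment of that union of length $|u|$. Applying $(\dagger)$ to the long nodes of $z'$, with $s=\emptyset$, gives $g_i(z')\in\overline{O^v_{\emptyset,i}}$. Since $g_i(z)\in\overline{O^u_{u,i}}$, (C4) gives $g_i(z)\neq g_i(z')$. By Lemma \ref{fibers}.(b), the maps $g_i$ and $\pi_i$ have the same fibers. So $f_i$ is well defined and one-to-one.

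For continuity, suppose that $\pi_i(z)$ and $\pi_i(z')$ agree on $\{0,\dots,n\}$. The nodes $u:=z(n)$ and $u':=z'(n)$ have length at least $n$. They are either equal, or both invisible with the same origin, by Lemma \ref{fibers}.(a). In both cases $O^u_{u,i}$ meets $O^{u'}_{u',i}$. So the distance from $g_i(z)$ to $g_i(z')$ is at most $2^{1-n}$. This proves the claim.

\medskip
Let $r\in R_\eps$. Along a tail of $r$, the sets $W^u_u$ are decreasing nonempty closed subsets of $(\Omega,\mathrm{GH})$, contained in $A_\eps$, with diameters tending to $0$. They have a common point $x\in A_\eps$. Since $x_i\in O^u_{u,i}$ along this tail, $x_i=g_i(z_i(r))=f_i(\pi_i(z_i(r)))$. Thus $\prod_if_i$ sends $\mathbb A_\eps$ into $A_\eps$, and $\PP_\tau\sqsubseteq P$.

\medskip
It remains to carry out the construction. For the root, take small sets around a point of $N_0$. Then (C3) holds by Lemma \ref{normal}.(c), and (C4) is vacuous. Suppose that the nodes of length less than $n$ have been treated. We treat the finitely many nodes of length $n$ in two steps.

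\medskip
\noindent{\bf Step 1.} Consider these nodes $u$ one at a time. Use Lemma \ref{extend} to extend a copy of $\mathcal C^{u^-}$ to a configuration $\mathcal C^u$.

If $u$ is a jump, we apply that lemma with the following sets. For $i\in I\setminus F_1$, let $E_i$ consist of the points $q_{v,i}$ already chosen for jumps $v$; for other $i$, let $E_i:=\emptyset$. These sets are finite, and miss $\pr_i[A_0]$ by Lemma \ref{normal}.(d). Then pick $x\in W^u_u$. For $i\in I\setminus F_1$, put $q_{u,i}:=x_i$, and keep in $W^u_u$ only the points whose $i$-th coordinate is $x_i$. The set remains $\Ana$, since $x_i$ is $\Hyp$. The point $q_{u,i}$ is not in $E_i$. It also differs from $q_{\emptyset,i}$ when the latter is defined, again by Lemma \ref{normal}.(d). So (C3) holds.

For every $u$, we then shrink the top sets to get (C2).

\medskip
\noindent{\bf Step 2.} Consider one at a time the finitely many triples $(u,v,i)$ as in (C4), with $|u|=n$. The nonempty $\Ana$ set $\pr_i[W^u_u]$ has no $\Hyp$ point, so it is infinite by (E2). Let $M$ be given by Lemma \ref{avoid} for $v$. Choose pairwise disjoint closed $\Hyp$ balls $H_1,\dots,H_M$ whose interiors meet $\pr_i[W^u_u]$. Refine $\mathcal C^v$ so that $O^v_{\emptyset,i}$ misses some $H_l$. This does not change $\mathcal C^u$, because each node has its own configuration. Now shrink the top sets of $\mathcal C^u$ so that $\overline{O^u_{u,i}}$ lies in the interior of $H_l$. This gives (C4) for $(u,v,i)$.

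\medskip
Refining a configuration of level $n$ preserves (C1)--(C3) and the instances of (C4) already obtained. This completes the construction.
\end{proof}

\section{Consequences}

\begin{proof}[Proof of Corollary \ref{lines}]
Suppose that (b) holds. There are three reduced types. Two of them have $|I|=1$, and their tests lie on a line. The third has $I=2$, and each $F_\eps$ is $\emptyset$ or $2$. If $F_\eps=2$, both projections are one-to-one on $\mathbb A_\eps$. If $F_\eps=\emptyset$, then each coordinate of a point of $\mathbb A_\eps$ determines the origin of the corresponding branches, and hence the point. By Lemma \ref{tests}.(b), the Borel set $\mathbb A_0\cup\mathbb A_1$ is therefore the graph of a partial injection. Its image under a product of one-to-one continuous maps is again such a Borel graph. So (a) follows from Theorem \ref{main}.

Suppose that (b) fails, say with $\xi_0<\xi_1$ and $\xi_0\leq 2$. Let $\tau:=(2,\{1\},\emptyset)$ if $\xi_1=2$, and $\tau:=(2,2,\{1\})$ if $\xi_1\geq 3$. This type is reduced. By Lemma \ref{invariant}, the two sets of any obstruction contained in $\PP_\tau$ have disjoint projections on both axes, so they do not lie on one line. One of them has a countable first projection and an uncountable second projection, so it is not contained in the graph of a partial injection. Thus (a) fails.
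\end{proof}

\begin{proof}[Proof of Corollary \ref{least}]
Let $\PP:=\PP_{(d,d,d)}$. For this type all nodes are visible, so the spaces of $\PP$ are the $Z_i$. It is an obstruction by Lemma \ref{tests}. For every type $\tau$, the maps $\pi_i$ witness that $\PP\leq\PP_\tau$. By Theorem \ref{main}, $\PP$ is $\leq$-least.

Let $\xi_j\geq 2$ and $i\neq j$. For a compact set $K\subseteq Z_i$ and a node $s$, let $K(s)$ be the finite set of nodes with $i$-parent $s$ that occur in a member of $K$. Let $R_K$ be the closed set of runs $r\in R_0$ in which every $j$-return $u$ belongs to $K(u^*)$. A $j$-return has $i$-parent $u^*$, so $R_K$ contains every $r\in R_0$ with $z_i(r)\in K$.

We check that $z_j[R_K]$ is closed. Let $r_m\in R_K$ be such that $(z_j(r_m))_m$ converges. A node that follows $s$ in one of the runs $r_m$ either belongs to $K(s)$ or has $j$-parent $s$. By convergence, there are only finitely many nodes of the second kind. So the $r_m$ lie in a compact subset of $R_K$, and the limit belongs to $z_j[R_K]$. Note also that $z_j[R_K]$ misses $z_j[R_1]$, by Lemma \ref{unique}.

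Finally, suppose that maps $f_k$ witness $((X_k)_{k<d},A_0,A_1)\leq\PP$, and that $X_i$ is $\sigma$-compact. Cover $f_i[X_i]$ by compact sets $K_n$. Then
$$\{x\in\textstyle\prod_kX_k\mid f_j(x_j)\in\bigcup_nz_j[R_{K_n}]\}$$
is a box separating $A_0$ from $A_1$. Thus no obstruction below $\PP$ has a $\sigma$-compact $i$-th space.
\end{proof}

\section{References}

{\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

[A] C. J. Ash, Recursive labelling systems and stability of recursive structures in hyperarithmetical degrees, {\it Trans. Amer. Math. Soc.} 298 (1986), 497--514

[D-SR] G. Debs and J. Saint Raymond, Borel liftings of Borel sets: some decidable and undecidable statements, {\it Mem. Amer. Math. Soc.} 187, 876 (2007)

[G-L-T-Z] N. Greenberg, D. Lecomte, D. Turetsky and M. Zelen\'y, Topology, forcing, and graph colourings, arXiv:2604.05554

[K] A. S. Kechris, {\it Classical Descriptive Set Theory}, Springer-Verlag, 1995

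[K-S-T] A. S. Kechris, S. Solecki and S. Todor\v cevi\'c, Borel chromatic numbers, {\it Adv. Math.} 141 (1999), 1--44

[L1] D. Lecomte, On minimal non potentially closed subsets of the plane, {\it Topology Appl.} 154 (2007), 241--262

[L2] D. Lecomte, A dichotomy characterizing analytic graphs of uncountable Borel chromatic number in any dimension, {\it Trans. Amer. Math. Soc.} 361 (2009), 4181--4193

[L3] D. Lecomte, How can we recognize potentially $\bP_\xi$ subsets of the plane?, {\it J. Math. Log.} 9 (2009), 39--62

[L4] D. Lecomte, A separation result for countable unions of Borel rectangles, arXiv:1708.00642

[L-Za] D. Lecomte and R. Zamora, Injective tests of low complexity in the plane, arXiv:1507.05015

[L-Z] D. Lecomte and M. Zelen\'y, Baire-class $\xi$ colorings: the first three levels, {\it Trans. Amer. Math. Soc.} 366 (2014), 2345--2373

[Lo] A. Louveau, A separation theorem for $\Ana$ sets, {\it Trans. Amer. Math. Soc.} 260 (1980), 363--378

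[Lo-SR] A. Louveau and J. Saint Raymond, Borel classes and closed games: Wadge-type and Hurewicz-type results, {\it Trans. Amer. Math. Soc.} 304 (1987), 431--467

[Mo] Y. N. Moschovakis, {\it Descriptive Set Theory}, North-Holland, 1980

[S] J. R. Steel, Forcing with tagged trees, {\it Ann. Math. Logic} 15 (1978), 55--74

[Za] R. Zamora, Separation of analytic sets by rectangles of low complexity, {\it Topology Appl.} 182 (2015), 77--97

}

\end{document}
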